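# A coin-tossing proof of the permuton limit of record-biased permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouvel, Nicaud and Pivoteau proved that a random permutation of size $n$, weighted by $\theta=\lambda n$ for each record, converges to an explicit permuton. We give a short proof. A deterministic comparison bounds the error in every corner rectangle by the fluctuations of a sequence of independent coin tosses. The only estimate needed is then the tail bound for the binomial distribution. The resulting inequality holds for every $n$ and every $\theta>0$, with constants independent of $\theta$. As a by-product we prove a conjecture of Borga on uniform permutations with a prescribed number of records.

## 1. The theorem and what is new

A *record* of a permutation $\sigma$ of $[n]=\{1,\dots,n\}$ is a value with no larger value to its left. For real $\theta>0$, the *record-biased* distribution [1] gives $\sigma$ probability proportional to $\theta^{\operatorname{rec}(\sigma)}$, where $\operatorname{rec}(\sigma)$ is the number of records.

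A *permuton* is a probability measure on $[0,1]^2$ with uniform marginals; see [3] for a survey. The permuton $\mu_\sigma$ spreads mass $1/n$ uniformly over each square $[\frac{i-1}n,\frac in]\times[\frac{\sigma(i)-1}n,\frac{\sigma(i)}n]$. We use the uniform distance between distribution functions,
$$
d(\mu,\nu)=\sup_{x,y\in[0,1]}\bigl|\mu([0,x]\times[0,y])-\nu([0,x]\times[0,y])\bigr|.
$$
Convergence for $d$ implies weak convergence. By inclusion–exclusion, the corresponding supremum over all rectangles is at most $4d$.

For $\lambda>0$, let $f(s)=\frac{(\lambda+1)s}{\lambda+s}$. Let $\nu_\lambda$ be the sum of the following two measures on $[0,1]^2$:

- mass $\frac{\lambda}{\lambda+s}\,ds$ along the curve $s\mapsto(s,f(s))$, for $0\le s\le1$;
- constant density $\frac1{\lambda+1}$ on the region below this curve.

**Theorem A** (Bouvel, Nicaud and Pivoteau [4, §5.4]). *Fix $\lambda>0$, and let $\sigma_n$ be record-biased of size $n$ with parameter $\theta=\lambda n$. Then $\mu_{\sigma_n}\to\nu_\lambda$ in probability.*

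### Previous work

To my knowledge, the only previous proof of Theorem A is the one in [4], which also gives exponential decay of the error probability. It passes through eight intermediate lemmas and propositions. It computes the exact law of the running maximum of $\sigma_n$, and proves its concentration using Gamma-function bounds and the analysis of a rate function. It then treats "tall" and "long" rectangles separately. A long rectangle is cut into three pieces, and the main piece is handled by conditioning on the running maximum and proving a second large deviation estimate. Several boundary cases need their own arguments.

The work closest in method to ours is that of Jasińska and Ráth [8] on a generalization of the Mallows model. They follow the number of points in a corner rectangle as the permutation is built, as we do. They compare this number with the solution of a differential equation, using a Doob decomposition and a Grönwall argument. Their theorem does not cover Theorem A: their limits have densities, whereas $\nu_\lambda$ has a singular part.

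### What is new

We give a short, elementary proof of the following stronger statement.

**Theorem 1.** *Let $n\ge1$ and $\theta>0$, and put $\lambda=\theta/n$. If $\sigma$ is record-biased of size $n$ with parameter $\theta$, then for every $\varepsilon>0$,*
$$
\mathbb P\Bigl(d(\mu_\sigma,\nu_\lambda)>\varepsilon+\frac2n\Bigr)\le 2n^3e^{-2\varepsilon^2n}.
$$

Fixing $\lambda$ and letting $n\to\infty$ gives Theorem A, including the exponential decay.

The new ingredient is the deterministic comparison in Step 3 below. It treats all corner rectangles alike, and it uses no enumeration, asymptotics, conditioning, martingales or differential equations. The sampler in Step 2 comes from [4, §3.1] (see also [5]), and we reprove its correctness. The device of looking back to a last exceptional step is familiar from queueing theory.

The only result we quote in the proof is Hoeffding's inequality [7] for a binomial variable $B$ with $m\ge1$ trials and success probability $p$:
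$$
\mathbb P(|B-pm|>a)\le 2e^{-2a^2/m}\qquad(a>0).\tag{1}
$$

## 2. Proof of Theorem 1

### Step 1. The distribution function of the limit

By the definition of $\nu_\lambda$,
$$
G_\lambda(x,y):=\nu_\lambda([0,x]\times[0,y])=\int_0^x\left(\frac{\lambda}{\lambda+s}\,\mathbf 1_{f(s)\le y}+\frac{\min\{f(s),y\}}{\lambda+1}\right)ds .
$$
The integrand equals $1$ when $f(s)\le y$, that is, when $s\le y\frac{\lambda+s}{\lambda+1}$. Otherwise it equals $\frac y{\lambda+1}$. So, except at one point, it is the derivative of the piecewise linear function $s\mapsto\min\{s,\,y\frac{\lambda+s}{\lambda+1}\}$, which vanishes at $0$. Hence
$$
G_\lambda(x,y)=\min\Bigl\{x,\ \frac{\lambda+x}{\lambda+1}\,y\Bigr\}.\tag{2}
$$
In particular $G_\lambda(x,1)=x$ and $G_\lambda(1,y)=y$, so $\nu_\lambda$ is a permuton.

### Step 2. Sampling the permutation

Let $U_1,\dots,U_n$ be independent and uniform on $[0,1)$. Start with $n$ empty positions in a row, and insert the values $t=1,\dots,n$ in turn.

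At step $t$, give weight $\theta$ to the leftmost empty position and weight $1$ to each of the other $n-t$ empty positions. Cut $[0,1)$ into consecutive half-open intervals, one for each empty position in left-to-right order, with lengths proportional to the weights. Put $t$ in the position whose interval contains $U_t$.

Later values are larger, so $t$ becomes a record exactly when it takes the leftmost empty position. A given permutation $\sigma$ is therefore produced with probability $\theta^{\operatorname{rec}(\sigma)}/\prod_{t=1}^n(\theta+n-t)$. This is the record-biased distribution.

### Step 3. Comparison with coin tosses

Fix $i\in[n]$ and put $p=\frac{\theta+i}{\theta+n}$. For $0\le t\le n$, define two counters:
$$
N_t=\#\{v\in[t]:\ \text{the value } v\text{ is in one of the first } i \text{ positions}\},
$$
$$
S_t=\#\{v\in[t]:\ U_v<p\}.
$$
Both start at $0$ and grow by $0$ or $1$ at each step. The second counts heads in independent tosses of a coin with bias $p$. Let
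$$
\Delta_i=\max_{0\le k<j\le n}\bigl|S_j-S_k-p(j-k)\bigr|.
$$

**Lemma.** *For every outcome of $U_1,\dots,U_n$ and every $0\le j\le n$,*
$$
\bigl|N_j-\min\{i,pj\}\bigr|\le\Delta_i+1 .
$$

*Proof.* Suppose $N_{t-1}<i$. Then $i-N_{t-1}$ of the first $i$ positions are empty before step $t$, and they include the leftmost empty position. Their total weight is $\theta+i-N_{t-1}-1$. So $N$ increases at step $t$ exactly when
$$
U_t<\frac{\theta+i-N_{t-1}-1}{\theta+n-t}=p+\frac{pt-(N_{t-1}+1)}{\theta+n-t}.\tag{3}
$$
On the other hand, $S$ increases exactly when $U_t<p$. If the two counters disagree, we therefore know the sign of the last fraction in (3):

**(a)** If $N$ increases at step $t$ (so $N_{t-1}<i$) and $S$ does not, the fraction is positive. Hence $N_t=N_{t-1}+1<pt$.

**(b)** If $N_{t-1}<i$, and $S$ increases at step $t$ while $N$ does not, the fraction is negative. Hence $N_t=N_{t-1}>pt-1$.

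*Upper bound.* Let $k\le j$ be the last step of type (a), or $k=0$ if there is none. In both cases $N_k\le pk$. During steps $k+1,\dots,j$, the counter $N$ increases only when $S$ does. Thus
$$
N_j\le pk+(S_j-S_k)\le pj+\Delta_i .
$$
Since also $N_j\le i$, we get $N_j\le\min\{i,pj\}+\Delta_i$.

*Lower bound.* If $N_j=i$, there is nothing to prove. Otherwise $N_t<i$ for all $t\le j$. Let $k\le j$ be the last step of type (b), or $k=0$ if there is none. In both cases $N_k>pk-1$. During steps $k+1,\dots,j$, the counter $N$ increases whenever $S$ does. Thus
$$
N_j\ge pk-1+(S_j-S_k)\ge pj-1-\Delta_i .\qquad\square
$$

### Step 4. Conclusion

Let $F$ be the distribution function of $\mu_\sigma$. In the notation of Step 3, the definition of $\mu_\sigma$ and formula (2) give
$$
nF\bigl(\tfrac in,\tfrac jn\bigr)=N_j,\qquad nG_\lambda\bigl(\tfrac in,\tfrac jn\bigr)=\min\{i,pj\}.
$$
Both $F$ and $G_\lambda$ vanish when $x=0$. So the Lemma gives $|F-G_\lambda|\le(\max_i\Delta_i+1)/n$ at every grid point $(i/n,j/n)$.

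By uniformity of the marginals, increasing $x$ or $y$ by $h$ increases each of $F$ and $G_\lambda$ by an amount in $[0,h]$. Hence $F-G_\lambda$ is $1$-Lipschitz in each variable. Every point of the square is within $\frac1{2n}$ of a grid point in each coordinate, so
$$
d(\mu_\sigma,\nu_\lambda)\le\frac{\max_i\Delta_i+2}{n}.
$$

Finally, $S_j-S_k$ is binomial with $j-k\le n$ trials and success probability $p$. By (1) and a union bound over the at most $n^3$ triples $(i,k,j)$,
$$
\mathbb P\bigl(\max_i\Delta_i>\varepsilon n\bigr)\le2n^3e^{-2\varepsilon^2n}.
$$
This proves Theorem 1, and with it Theorem A. $\blacksquare$

## 3. Two consequences

This section is not needed for Theorem A. It uses the fact that the bound in Theorem 1 does not depend on $\theta$.

Let $\nu_0$ be Lebesgue measure on the square, and let $\nu_\infty$ be the uniform probability measure on the diagonal $y=x$. Formula (2) can be written as
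$$
G_\lambda(x,y)=\min\Bigl\{x,\ y-\frac{(1-x)y}{1+\lambda}\Bigr\}.
$$
In this form it also holds for $\lambda=0$ and $\lambda=\infty$. Hence
$$
d(\nu_\lambda,\nu_{\lambda'})\le\Bigl|\frac1{1+\lambda}-\frac1{1+\lambda'}\Bigr|\qquad\text{for }\lambda,\lambda'\in[0,\infty].\tag{4}
$$

**Corollary 2.** *Let $\sigma_n$ be record-biased of size $n$ with parameter $\theta_n$, where $\theta_n/n\to\lambda\in[0,\infty]$. Then $\mu_{\sigma_n}\to\nu_\lambda$ almost surely, under any coupling of the $\sigma_n$.*

*Proof.* The bound in Theorem 1 is summable in $n$. By the Borel–Cantelli lemma, $d(\mu_{\sigma_n},\nu_{\theta_n/n})\to0$ almost surely. Now apply (4). $\square$

The next statement is Conjecture 5.2.6 of Borga [2], in the equivalent form given in [4, §5.2]. The authors of [4] suggested that a strengthening of their theorem might prove it. I am not aware of an earlier proof.

**Corollary 3.** *Let $\tau_n$ be uniform among the permutations of $[n]$ with exactly $r_n$ records, where $r_n/n\to\rho\in(0,1)$. Then $\mu_{\tau_n}\to\nu_\lambda$ in probability, where $\lambda>0$ is the unique solution of $\lambda\log(1+1/\lambda)=\rho$.*

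*Proof.* We use a theorem of Darroch [6]: if a finite sum of independent Bernoulli variables has an integer mean, then that integer is a most likely value of the sum.

In Step 2, the value $t$ is a record exactly when $U_t<\theta/(\theta+n-t)$. So $\operatorname{rec}(\sigma)$ is a sum of independent Bernoulli variables, with mean
$$
m_n(\theta)=\sum_{k=0}^{n-1}\frac{\theta}{\theta+k}.
$$
This mean increases continuously from $1$ to $n$ as $\theta$ runs over $(0,\infty)$. For large $n$ we have $1<r_n<n$, so we may choose $\theta_n$ with $m_n(\theta_n)=r_n$.

For this parameter, $r_n$ is a most likely value among the $n$ possible values of $\operatorname{rec}(\sigma)$. Therefore $\mathbb P(\operatorname{rec}(\sigma)=r_n)\ge1/n$. Conditioned on this event, $\sigma$ has the law of $\tau_n$. With $\lambda_n=\theta_n/n$, Theorem 1 gives
$$
\mathbb P\Bigl(d(\mu_{\tau_n},\nu_{\lambda_n})>\varepsilon+\frac2n\Bigr)\le2n^4e^{-2\varepsilon^2n}.
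$$

By (4), it remains to show that $\lambda_n\to\lambda$. The function
$$
g(u)=\int_0^1\frac{u}{u+s}\,ds=u\log(1+1/u)
$$
is an increasing homeomorphism from $(0,\infty)$ onto $(0,1)$. Comparing the sum $m_n(\theta_n)$ with the integral $\int_0^n\frac{\theta_n}{\theta_n+s}\,ds=ng(\lambda_n)$ gives $0\le r_n-ng(\lambda_n)\le1$. Hence $g(\lambda_n)\to\rho=g(\lambda)$, and so $\lambda_n\to\lambda$. $\square$

## References

1. N. Auger, M. Bouvel, C. Nicaud and C. Pivoteau, *Analysis of algorithms for permutations biased by their number of records*, Proceedings of AofA 2016. arXiv:1605.02905.
2. J. Borga, *Random permutations – a geometric point of view*, PhD thesis, 2021. arXiv:2107.09699.
3. J. Borga, V. Féray and P. Winkler, *Permutons*, 2026. arXiv:2611.12104.
4. M. Bouvel, C. Nicaud and C. Pivoteau, *Record-biased permutations and their permuton limit*, 2024. arXiv:2409.01692. Section numbers and the description of the proof refer to the arXiv version.
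5. B. Corsini, *The height of record-biased trees*, Random Structures & Algorithms 62 (2023).
6. J. N. Darroch, *On the distribution of the number of successes in independent trials*, Ann. Math. Statist. 35 (1964), 1317–1321.
7. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.
8. J. Jasińska and B. Ráth, *Permuton limit of a generalization of the Mallows and $k$-card-minimum models*, 2024. arXiv:2412.07258.
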